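# A renormalization proof of the scaling limit of random walk cut points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Li, Panov and Shiraishi proved that the rescaled counting measure on the cut points of simple random walk in $\mathbb Z^2$ or $\mathbb Z^3$ converges to the Minkowski content measure of Brownian cut points. We give a short proof, including the exact power normalization and the $L^2$ convergence with a polynomial rate. The proof rests on one observation: the cut times of a piece of path that survive in the whole path are those lying in a single interval. Gluing pieces is therefore a linear operation on measures. We show that it is a contraction modulo the Minkowski content.

## 1. Introduction

Let $d\in\{2,3\}$ and let $\xi$ be the intersection exponent. We use only that $0<\xi<2$. Put
$$\zeta=\xi/2,\qquad \alpha=1-\zeta .$$

A *cut point* of a path is a point visited exactly once, such that the parts of the path before and after that visit are disjoint. Run simple random walk from $0$ until it leaves the open ball of real radius $N\ge2$. Summing over the vertices $x$ that are cut points, set
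$$\nu_N=c_1N^{-(2-\xi)}\sum_x\delta_{x/N}.$$

For $A\subset\mathbb R^d$, let $\mathsf M_r(A)$ be $r^{2-\xi-d}$ times Lebesgue measure on the $r$-neighbourhood of $A$. Run Brownian motion $W$ from $0$ until its exit time $\tau$ from the unit ball. The *Minkowski content measure* $\nu$ of its set $A$ of cut points is the non-atomic measure to which $\mathsf M_r(A)$ converges vaguely as $r\to0$, away from the two endpoints of the path (see Proposition 4).

**Theorem 1.** There are constants $c_1,u,C>0$ and, for each $N$, a coupling of the walk with $W$ such that:

1. for every continuous $g$ on the closed unit ball, $\nu_N(g)\to\nu(g)$ in $L^q$ for every $q<\infty$;
2. $\mathbb E\,|\nu_N(V)-\nu(V)|^2\le CN^{-u}$ for every box $V$.

Moreover, $\nu_N\to\nu$ in probability, and hence in law, for the weak topology on finite measures.

With $N=e^n$, this contains Theorems 1.1, 1.2 and 1.3 of [GLPS]. The constant $c_1$ is the same as theirs, since at most one constant can give convergence.

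### Previous work

Lawler [L1, L2] found the non-intersection probabilities up to constants. Holden, Lawler, Li and Sun [HLLS] constructed the Minkowski content. The convergence theorem is due to Gao, Li, Panov and Shiraishi [GLPS], and theirs is the only proof I know. The related problem for the planar frontier is treated in [GLLLS].

The proof in [GLPS] is a second-moment computation in the style of [GPS]. It establishes sharp asymptotics for one-point, two-point and mixed walk–Brownian correlations. For this it uses quasi-invariant measures on non-intersecting paths, Shiraishi's sharp non-intersection estimate [S], separation lemmas, an inward coupling of conditioned walks, and two different strong approximations.

### What is new

The proof below uses none of that machinery beyond the Skorokhod embedding, and it computes no two-point function. It needs only Lawler's 1996 estimates and the existence statement of [HLLS], without which $\nu$ is not defined. It has three parts.

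* Any measure on Brownian cut times that is defined locally and has the natural size is a multiple of the Minkowski content (Section 4).
* By compactness, the linear map that glues many independent pieces is then a contraction modulo the Minkowski content (Section 5).
* The cut measure of a long walk is nearly the result of gluing the cut measures of its pieces (Section 6).

The bound in part 2 is uniform over all boxes, including those touching the origin or the boundary. We also bound all moments of the number of cut points in both dimensions, which [GLPS, Proposition 5.1] does for $d=3$. We do not reprove the pointwise asymptotics [GLPS, Theorems 7.1 and 7.2], which are intermediate steps there.

Several ideas are borrowed. Combining a two-norm inequality with compactness is the method of Doeblin–Fortet and Ionescu Tulcea–Marinescu [IM]. The conditional variance argument in Section 5 resembles the Efron–Stein argument of [GM]. Uniqueness theorems for natural measures on planar fractals appear in [MS, CL]. The no-return and tube arguments in Section 4 are modelled on [L1, LV].

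### Results used

Constants $c,C,u>0$ may change from line to line. Besides textbook facts, we use the following four results.

**(A) Non-intersection** [L1; L2, Theorem 1.3]. For independent walks from $0$,
$$\mathbb P(S^1[0,n]\cap S^2[1,n]=\emptyset)\asymp n^{-\zeta}.$$
Two independent Brownian motions started at distance $1$ are disjoint up to time $t\ge1$ with probability $\asymp t^{-\zeta}$. By scaling, from distance $r$ this probability is at most $Cr^\xi t^{-\zeta}$, for all $r,t>0$.

**(B) Hittability** ([L2, Lemmas 2.4 and 2.6] for $d=3$; the Beurling estimate for $d=2$). Run a Brownian motion or a walk from $0$ until it leaves $B(0,R)$. For every $M$ there is $u>0$ such that, outside an event of probability $O(R^{-M})$, the path has the following property. An independent copy started anywhere in $B(0,R^{9/10})$ hits it by the time it leaves $B(0,R)$, with probability at least $1-CR^{-u}$.

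**(C) Skorokhod embedding** [L2, Lemma 3.1]. A walk $S$ and a Brownian motion $B$ can be coupled so that, for every $M$,
$$\mathbb P\Big(\max_{t\le m}|S_t-B_{t/d}|>m^{1/3}\Big)=O(m^{-M}).$$

**(D) Minkowski content** [HLLS, Theorems 1.1 and 1.3 and the paragraph following them]. Let $\mathsf m=\int_0^\infty p_s(e_1)\,\mathbb P^s\,ds$, where $p_s$ is the heat kernel and $\mathbb P^s$ is the law of the Brownian bridge from $0$ to $e_1$ of duration $s$. For a path $\omega$ of duration $s$, let
$$A=\{\omega_t:\ \omega[0,t)\cap\omega(t,s]=\emptyset\}.$$
For $\mathsf m$-a.e. $\omega$, the measures $\mathsf M_r(A)$ converge vaguely on $\mathbb R^d\setminus\{0,e_1\}$ to a non-atomic measure, and this limit is not a.e. zero. (In [HLLS] the convergence is stated on every small dyadic cube away from $0$ and $e_1$, which implies vague convergence.)

## 2. Windows and moments

Fix a continuous path $X$. Walks are interpolated linearly. This does not change which vertices are cut points, because two lattice paths that meet inside an edge both traverse it.

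A *loop* is a time interval $[s,t]$ with $s<t$ and $X_s=X_t$. For a compact interval $J=[J_-,J_+]$, let $\mathrm{Cut}(J)$ be the set of interior times of $J$ that lie in no loop contained in $J$. For a walk, $\#\mathrm{Cut}(J)$ counts only the step times in this set.

For $I\subset J$, define the *window* $w(I,J)$ as the set of interior times of $I$ that lie in no loop $[s,t]\subset J$ with $s\le I_-$ or $t\ge I_+$. It is an open **interval**, possibly empty. Indeed $w(I,J)=(\ell,\ell')$, where
$$\ell=\max\{t\in J: X_t\in X[J_-,I_-]\},\qquad \ell'=\min\{t\in J:X_t\in X[I_+,J_+]\}.$$
The description by loops gives three properties.

* **(W1)** $\mathrm{Cut}(J)\cap \operatorname{int}I=\mathrm{Cut}(I)\cap w(I,J)$.
* **(W2)** If $I\subset I'\subset J$, then $w(I,J)=w(I,I')\cap w(I',J)$.
* **(W3)** If $w(I,J)\ne\emptyset$, then $X[J_-,I_-]\cap X[I_+,J_+]=\emptyset$.

Unless marked otherwise, windows refer to the Brownian path.

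All our moment bounds come from first moments, through the next lemma.

**Lemma 2.** Let $Z(J)\ge0$ be random variables indexed by intervals with integer endpoints, with law depending only on $|J|$. Suppose that for adjacent $J,J'$ the variables $Z(J),Z(J')$ are independent and $Z(J\cup J')\le Z(J)+Z(J')$. Write $Z_n=Z([0,n])$. If $\mathbb EZ_n\le An^\alpha$ for all $n$, then for $p>2/\alpha$,
$$\|Z_n\|_p\le C_p\big(n^{\alpha/2}\|Z_1\|_p+An^\alpha\big).$$

*Proof.* Let $Z,Z'\ge0$ be i.i.d. Since $Z+Z'\le\max(Z,Z')+\sqrt{ZZ'}$,
$$\|Z+Z'\|_p\le 2^{1/p}\|Z\|_p+\|Z\|_{p/2}\le 2^{\alpha/2}\|Z\|_p+C_p\,\mathbb EZ .$$
The last step uses $1/p<\alpha/2$ and the interpolation inequality $\|Z\|_{p/2}\le\varepsilon\|Z\|_p+C_\varepsilon\|Z\|_1$. Hence $\|Z_{2n}\|_p\le2^{\alpha/2}\|Z_n\|_p+C_pAn^\alpha$. Iteration proves the claim for powers of $2$. For general $n$, use its binary expansion. ∎

For the walk, take $Z(J)=1+\#\mathrm{Cut}(J)$. By (A), $\mathbb EZ_n\le Cn^\alpha$, so for every $p<\infty$,
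$$\|\#\mathrm{Cut}([0,n])\|_p\le C_pn^\alpha .\tag{1}$$

For Brownian motion, attach a weight $Y_I\ge0$ to each unit interval $I$, so that the pairs formed by $Y_I$ and the increments on $I$ are i.i.d. Let
$$Z(J)=\sum_{I\subset J}Y_I\,\mathbf 1\{w(I,J)\neq\emptyset\}.$$
This is subadditive by (W2). Condition on the $i$-th pair, where $1<i<n$, and let $v$ be its total increment. By (W3) and (A), its window in $[0,n]$ is nonempty with probability at most $C|v|^\xi\min(i-1,n-i)^{-\zeta}$. Thus $\mathbb EZ_n\le Cn^\alpha\|Y\|_2$, and for $p>2/\alpha$,
$$n^{-\alpha}\|Z_n\|_p\le C_p\big(n^{-\alpha/2}\|Y\|_p+\|Y\|_2\big).\tag{2}$$

## 3. The Brownian measure

We first restate (B) in terms of time.

**Lemma 3.** There is $u_0>0$ with the following property. Let $X$ be a Brownian motion or a walk, and let $n$ be an integer. Outside an event of probability $O(n^{-3})$, an independent copy started anywhere within $n^{2/5}$ of $X[0,n]$ hits $X[0,n]$ by time $n$ with probability at least $1-Cn^{-u_0}$.

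*Proof.* From each integer time $k\le n$, follow $X$ towards the farther end of $[0,n]$. Apply (B) to these paths with $R=n^{9/20}$ and $M=9$, and take a union bound. Except with superpolynomially small probability, each of these paths, and the independent copy, leaves its ball within time $n/2$. With the same kind of exception, every point within $n^{2/5}$ of $X[0,n]$ is within $R^{9/10}$ of some $X_k$. ∎

Next we transfer (D) to arbitrary time intervals.

**Proposition 4.** Almost surely, for every compact interval $J$, the measures $\mathsf M_r(W(\mathrm{Cut}(J)))$ converge vaguely off $\{W_{J_-},W_{J_+}\}$. The limit is the image under $W$ of a non-atomic measure $\Lambda^J$ on $\mathrm{Cut}(J)$, and
$$\Lambda^J|_I=\Lambda^I|_{w(I,J)}\qquad(I\subset J).\tag{3}$$
Brownian scaling of time by $h$ multiplies these measures by $h^\alpha$. The measure $\Lambda:=\Lambda^{[0,1]}$ has positive expected mass, and
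$$\sup_{J\subset[0,1]}\Lambda^J(J)/|J|^{\alpha/2}\quad\text{has all moments.}\tag{4}$$

In particular $\nu=W_*\Lambda^{[0,\tau]}$, and its total mass has all moments.

*Proof. The two definitions of cut point agree.* The definition in (D) does not require a single visit. We check that this is automatic at interior times.

Let $\sigma$ be a stopping time and $h>0$. Apply Lemma 3, rescaled, to the paths $W[v-h,v]$ with $v\in(h/n)\mathbb N\cap[h,1]$. By Borel–Cantelli, they all have the stated property for large $n$. On $\{2h<\sigma\le1\}$, take the last such $v$ strictly before $\sigma$. Then $|W_\sigma-W_v|\le \sqrt h\,n^{-1/10}$ for large $n$. By the strong Markov property, $W[\sigma,\sigma+h]$ meets $W[0,\sigma)$ a.s. on this event.

Now suppose that $0<t<1$, that $W[0,t)\cap W(t,1]=\emptyset$, and that $W_t=W_{t'}$ for some $t'\in(t,1]$. For rational $q\in(t,t')$, the time $t$ is the first hitting time of $W[q,1]$. Given $W|_{[q,1]}$, this is a stopping time for a bridge, whose law on $[0,q']$ is absolutely continuous with respect to Wiener measure for every $q'<q$. So a.s. $W[0,t)$ meets $W[t,1]=W(t,1]$, a contradiction. The case $t'<t$ follows by time reversal.

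*Existence and (3).* Disintegrate (D) in $s$, then scale and rotate. This gives the convergence for bridges of duration $1$ with almost every endpoint. It therefore holds for $W$ on $[0,1]$, with a limit that is not a.s. zero, and so on all rational intervals.

Let $J$ be arbitrary. If an interior time $t$ is a limit of cut times, then $W[J_-,t)\cap W(t,J_+]=\emptyset$. By the first part, applied to rational subintervals, the cut points thus form a closed subset of $\mathbb R^d\setminus\{W_{J_-},W_{J_+}\}$.

Take $t\in\mathrm{Cut}(J)$ and $I\subset J$ with $t\in\operatorname{int}I$. The point $W_t$ is visited only once during $J$, and $w(I,J)$ is an open set containing $t$. So some ball around $W_t$ is visited, during $J$, only at times in $w(I,J)$. By (W1), the cut points of $I$ and of $J$ coincide in this ball. Taking $I$ rational proves convergence for $J$. Since $W$ is injective on $\mathrm{Cut}(J)$, the limit defines $\Lambda^J$. Taking $I$ arbitrary then proves (3). The scaling rule is immediate.

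*Moments.* By (A), a fixed time is a.s. not a cut time. So, after rescaling, the total mass of $\mathsf M_{1/\sqrt n}(W(\mathrm{Cut}([0,1])))$ is at most $Cn^{-\alpha}Z_n$, with weights $Y_I=(1+\operatorname{diam}W(I))^d$. By (2) and Fatou's lemma, the mass of $\Lambda$ has all moments.

By scaling, the sum over dyadic $I\subset[0,1]$ of $(\Lambda^I(I)/|I|^{\alpha/2})^p$ has finite mean for $p>2/\alpha$. Up to its endpoints, any $J$ is a union of dyadic intervals, at most two of each length. With (3), this gives (4). ∎

## 4. Uniqueness

A *local family* consists of random non-atomic signed measures $G^I$ on the dyadic intervals $I\subset[0,1]$, such that:

* $G^I$ is a function of the increments of $W$ on $I$, and up to a time shift it is the same function for all intervals of a given length;
* $G^J|_I=G^I|_{w(I,J)}$ for $I\subset J$;
* the total variation of $G^I$ has $L^2$ norm at most $C|I|^\alpha$.

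No scaling rule is assumed. The measures $\Lambda^I$ form a local family.

**Proposition 5.** For every local family there is a constant $a$ such that $G^{[0,1]}=a\Lambda$ a.s.

We shall show that two nonzero positive families cannot be mutually singular, because both put mass on the same intervals.

Let $\pi^1,\pi^2$ be paths starting at $x,y$, and let $z=(x+y)/2$. Call the pair *$\kappa$-clear* if the paths are disjoint, $|x-y|\le3$, and
$$\operatorname{dist}(\pi^2,[x,z])>\kappa,\qquad \operatorname{dist}(\pi^1,[z,y])>\kappa .$$
This forces $|x-y|>2\kappa$. Call $I\subset[0,1]$ *clear* if the reversal of $W[0,I_-]$ and the path $W[I_+,1]$, both multiplied by $|I|^{-1/2}$, are $\kappa$-clear.

**Lemma 6.** For some $\kappa,c>0$, every sufficiently short interval $I$ is clear with probability at least $c|I|^\zeta$.

*Proof.* Let $X^1,X^2$ be independent Brownian motions from $\pm e_1/2$. Let $D_t$ be the event that they are disjoint up to time $t$.

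*No late returns.* Let $\sigma$ be the first time $t\ge M$ with $|X^1_t|\le2$. Let $O$ be the event that $X^1[0,M]$ does not separate $X^2_0$ from infinity. Restarting $X^1$ at $\sigma$ and using (A),
$$\mathbb P(D_{2n},\,O,\,\sigma\le n)\le Cn^{-\zeta}\,\mathbb P(O,\,\sigma<\infty).$$
The last probability tends to $0$ as $M\to\infty$. For $d=3$ this is transience. For $d=2$ it holds because Brownian motion eventually surrounds any given point.

On $D_{2n}\setminus O$, the path $X^2[0,2n]$ stays in the ball of radius $\max_{[0,M]}|X^1|$. This has probability $O_M(1/n)$. The same bounds hold with the two paths exchanged. By the lower bound in (A), we can fix $M$ so that the event
$$A_n=D_{2n}\cap\{|X^1_t|,|X^2_t|>2\text{ for all }t\in[M,n]\}$$
has probability at least $cn^{-\zeta}$ for all large $n$.

*Choosing starting times.* Consider the event $A'=D_M\cap\{|X^1_M|,|X^2_M|>2\}$. On it, take the parts of $X^1[0,M]$ and $X^2[0,M]$ after their last visits to the closed unit ball. They start at distinct points, and each meets the chord between these points only at its own start. So they are $\kappa$-clear for some random $\kappa>0$. By continuity, the same holds for $X^1[s_1,M]$ and $X^2[s_2,M]$, for some rational $s_k\in(0,M)$ with $|X^k_{s_k}|<3/2$.

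Hence a single $\kappa<1/2$ and finitely many pairs $(s_1,s_2)$ suffice on $A'\setminus E$. Here $E$ depends only on the paths up to time $M$, and its probability is as small as we wish. By (A),
$$\mathbb P(A_n\cap E)\le Cn^{-\zeta}\,\mathbb E\big[|X_M^1-X_M^2|^\xi;E\big].$$
Choose $E$ so that this is at most $\mathbb P(A_n)/2$ for all large $n$. Then, for one of the finitely many pairs, $X^1[s_1,n]$ and $X^2[s_2,n]$ are $\kappa$-clear with probability at least $cn^{-\zeta}$.

Let $f(v)$ be the probability that Brownian motions from $0$ and $v$, run for time $n-M$, are $\kappa$-clear. Since $X^2_{s_2}-X^1_{s_1}$ has a bounded density, $\int_{|v|\le3}f(v)\,dv\ge cn^{-\zeta}$. Take $n=M+1/|I|$. The rescaled increment across $I$ is standard Gaussian, and the lemma follows. ∎

Let $\mathcal F_I=\sigma(W_t:t\notin\operatorname{int}I)$.

**Lemma 7.** Let $G$ be a nonnegative local family such that $G^{[0,1]}$ has positive expected mass. There is $c>0$ such that, for all sufficiently short dyadic $I$,
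$$\mathbb E[G^{[0,1]}(I)\mid\mathcal F_I]\ge c|I|^\alpha\quad\text{on }\{I\text{ is clear}\}.$$

*Proof.* Let $n$ be a large power of $2$. Multiply time by $n$, space by $\sqrt n$ and mass by $n^\alpha$. Then $G^{[0,1/n]}$ becomes a measure $F$ on $U=[0,1]$, determined by $W|_U$, with $\|F(U)\|_2\le C$. Take $W$ two-sided, with $W_0=0$. No constant below depends on $n$.

*Step 1: some mass survives out to a sphere.* For some $\varepsilon>0$ and all large $n$, one of the dyadic intervals of length $1/n$ in $[\varepsilon,1-\varepsilon]$ has expected $G^{[0,1]}$-mass at least $c/n$. In the new units this gives
$$\mathbb E\,F\big(w(U,[-\varepsilon n,1+\varepsilon n])\big)\ge cn^{-\zeta}.\tag{5}$$

Let $R=1+\max_U|W|$. Let $\sigma_-<0$ and $\sigma_+>1$ be the times closest to $U$ at which $|W|=R$. These three variables have all moments. Put $Y=F(w(U,[\sigma_-,\sigma_+]))$.

Apply (W3) and (A) to the independent continuations beyond $\sigma_\pm$, on the event $|\sigma_\pm|\le\varepsilon n/2$. This bounds the left side of (5) by $Cn^{-\zeta}\mathbb E[YR^\xi]+O(1/n)$. Hence $\mathbb E[YR^\xi]\ge c$.

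Let $E_\lambda$ be the event that $R,|\sigma_\pm|\le1/\lambda$ and
$$\operatorname{dist}(W_{\sigma_-},W[0,\sigma_+])\ge\lambda,\qquad \operatorname{dist}(W_{\sigma_+},W[\sigma_-,1])\ge\lambda.$$
The two exit points are a.s. distinct, and they are the only points of $W[\sigma_-,\sigma_+]$ on the sphere. So $\mathbb P(E_\lambda)\to1$ as $\lambda\to0$. Since $\|Y\|_2\le C$, Cauchy–Schwarz lets us fix $\lambda$ with $\mathbb E[Y;E_\lambda]\ge c$.

*Step 2: steering the ends.* Fix a power of two $L\ge2/\lambda$ such that $\rho:=\kappa\sqrt{2L}\ge4/\lambda$, and let $I=[-L,L]$. Write $x=W_{-L}$, $y=W_L$ and $z=(x+y)/2$. Consider the event
$$H=\{W[-L,1]\text{ stays within }\rho\text{ of }[x,z],\ \text{ and }W[0,L]\text{ stays within }\rho\text{ of }[z,y]\},$$
and put $Y'=F(w(U,I))\mathbf 1_H$. We claim that
$$\mathbb E[Y'\mid y-x]\ge c\quad\text{when }2\rho\le|y-x|\le3\sqrt{2L}.\tag{6}$$

Condition on a path $W|_{[\sigma_-,\sigma_+]}$ in $E_\lambda$. Fix target values $x,y$ with $|y-x|$ in the stated range and $|z|\le1$. Then $\bar B(0,R)\subset \bar B(z,\rho/2)$.

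Inside the shell between $\partial B(0,R)$ and $\partial B(z,3\rho/4)$, join $W_{\sigma_-}$ and $W_{\sigma_+}$ by disjoint arcs to the points where $[x,z]$ and $[z,y]$, respectively, cross the outer sphere. This is possible in the plane too, since an annulus cut along one such arc stays connected. Continue the arcs along the segments to $x$ and $y$.

The data $(R,W_{\sigma_-},W_{\sigma_+},x,y)$ range over a compact set. So the arcs can be chosen with bounded length, and with tubes around them of a fixed radius less than $\rho/4$, such that:

* the two tubes are disjoint;
* each tube meets $\bar B(0,R)$ only within $\lambda/2$ of its starting point.

If the two remaining pieces of $W|_I$ stay in their tubes, then $H$ holds and no new loop covers a point of $U$. In that case $Y'=Y$.

These pieces have durations in $[L/2,L]$. At such times, the transition density from one end of an arc to the other, for Brownian motion killed on leaving the tube, is bounded below. This follows by chaining boundedly many balls. Multiply by $Y$, average over $E_\lambda$, and integrate over $|z|\le 1$. This proves (6).

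*Step 3.* Identify $I$ with any dyadic interval of length $2L/n$. Then $U$ corresponds to a dyadic subinterval of length $1/n$. If $I$ is clear and $H$ holds, no loop that leaves $I$ covers a point of $U$. So $n^\alpha G^{[0,1]}(I)\ge Y'$ whenever $I$ is clear. The conditional law of $Y'$ given $\mathcal F_I$ depends only on $y-x$, and (6) applies. ∎

*Proof of Proposition 5.* Subtract a multiple of the family $(\Lambda^I)$ so that $G^{[0,1]}$ has expected total mass $0$. The positive and negative parts of the resulting measures are again local families. Write $G_\pm$ for the two parts of $G^{[0,1]}$. If $G^{[0,1]}$ is not a.s. zero, both have positive expected mass.

The finite measures $\mathbb P(dW)\,G_\pm(dt)$ on $C([0,1],\mathbb R^d)\times[0,1]$ are mutually singular. So a suitable Lipschitz function $\phi$ with values in $[0,1]$ makes
$$\Phi=\mathbb E\int\phi(W,t)\,G_+(dt)+\mathbb E\int(1-\phi(W,t))\,G_-(dt)$$
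as small as we wish.

For dyadic $I$ of length $1/n$, let $\phi_I=\phi(W^I,I_-)$, where $W^I$ is $W$ with its piece on $I$ replaced by linear interpolation. Then $\phi_I$ is $\mathcal F_I$-measurable. By uniform continuity of $W$ and Lemmas 6 and 7,
$$\Phi=\lim_{n\to\infty}\sum_I\mathbb E\big[\phi_IG_+(I)+(1-\phi_I)G_-(I)\big]\ge\liminf_{n\to\infty}\ n\cdot cn^{-\alpha}\cdot cn^{-\zeta}=c^2 .$$
Here $c>0$ does not depend on $\phi$, a contradiction. ∎

## 5. Gluing is a contraction

Fix $p>2/\alpha$. For a signed measure $F$ on the line, let $|F|_*=\sup_A|F(A)|$, the supremum being over intervals $A$. Restriction to a window does not increase this norm, because a window is an interval.

A *block* is a Brownian path on $[0,1]$ together with a random finite signed measure $F$ on $[0,1]$. The measure may involve additional randomness. Write $\|F\|_q$ for the $L^q$ norm of $|F|_*$.

Place independent copies of a block on consecutive intervals $I$ of length $h$, multiplying space by $\sqrt h$ and mass by $h^\alpha$. The paths concatenate to a Brownian motion $W$. Call the measures $F_I$. For an interval $J$ that is a union of such $I$, define
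$$F^J=\sum_{I\subset J}F_I|_{w(I,J)} .$$
By (W2), for such intervals $J'\subset J$,
$$F^J|_{J'}=F^{J'}|_{w(J',J)}.\tag{7}$$

When $h=1/K$, the pair $(W,F^{[0,1]})$ is a new block, denoted $\mathcal R_KF$. By (7) and (3), the following identities hold in law, jointly with the path:
$$\mathcal R_L\mathcal R_KF=\mathcal R_{LK}F,\qquad \mathcal R_K(F-a\Lambda)=\mathcal R_KF-a\Lambda .$$
Applying (2) with $Y=|F|_*$ gives
$$\|\mathcal R_KF\|_p\le CK^{-\alpha/2}\|F\|_p+C\|F\|_2 .\tag{8}$$

**Lemma 8.** For every $\varepsilon>0$ there is $K$ such that $\inf_a\|\mathcal R_KF-a\Lambda\|_2<\varepsilon$ for all blocks with $\|F\|_p\le1$.

*Proof.* Otherwise there is a counterexample $F_k$ for each $K=2^k$. Glue $2^k$ copies of $F_k$ on $[0,1]$. For dyadic $J$ with $|J|\ge2^{-k}$, put
$$Z_k(J)=\sum_{I\subset J}|(F_k)_I|_*\,\mathbf 1\{w(I,J)\ne\emptyset\}.$$
Then $|F_k^J|_*\le Z_k(J)$, and $\|Z_k(J)\|_p\le C|J|^\alpha$ by (2). For $j\le k$, therefore,
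$$\Big\|\max_{|J|=2^{-j}}Z_k(J)\Big\|_p\le C\,2^{-j(\alpha-1/p)} .$$
With (7), this shows that the distribution functions of the $F^J_k$ are tight in Skorokhod space, with continuous limits.

Pass to a subsequence along which they converge in law for all dyadic $J$, jointly with $W$, $\Lambda$ and the endpoints of all dyadic windows. The joint law of the last three does not depend on $k$. So in the limit, $\Lambda$ and the windows are still those of $W$. Call the limits of the $F_k^J$ by the name $G^J$.

For a fixed dyadic partition of $J$ and large $k$, we have $\sum_{J'}|F_k^J(J')|\le Z_k(J)$. By Fatou's lemma, $G^J$ is a non-atomic signed measure whose total variation has $L^p$ norm at most $C|J|^\alpha$. Identity (7) passes to the limit by continuity. Also, the pairs formed by $G^I$ and the increments of $W$ on $I$ are i.i.d., up to time shift, as $I$ ranges over the dyadic intervals of one length.

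We claim that $G^J$ is a function of $W$. Take a dyadic $J'\subset J$ and split it into dyadic intervals $I$ of length $2^{-j}$. Given $W$, the variables $G^J(I)=G^I(w(I,J))$ are independent. Hence
$$\mathbb E\operatorname{Var}(G^J(J')\mid W)\le\mathbb E\sum_IG^J(I)^2\le\mathbb E\Big[|G^J|(J)\,\max_I|G^J(I)|\Big].$$
The right side tends to $0$ as $j\to\infty$, by dominated convergence. This proves the claim. By the independence above, $G^J$ depends only on the increments on $J$.

So $G$ is a local family, and Proposition 5 gives $G^{[0,1]}=a\Lambda$. Along the subsequence, $|F_k^{[0,1]}-a\Lambda|_*$ thus tends to $0$ in law. It is bounded in $L^p$ with $p>2$, so its $L^2$ norm tends to $0$, a contradiction. ∎

**Proposition 9.** There are an integer $K_0\ge2$ and $\gamma\in(0,1]$ with the following property. For every block with $\|F\|_p<\infty$ there is a number $a$ with $|a|\le C\|F\|_p$ such that
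$$\|\mathcal R_KF-a\Lambda\|_p\le CK^{-\gamma}\|F\|_p\qquad\text{for every power }K\text{ of }K_0 .$$

*Proof.* Suppose $\|F\|_p\le1$, and take $K$ from Lemma 8 with $\varepsilon<1$. Choose $b$ so that $F'=\mathcal R_KF-b\Lambda$ satisfies $\|F'\|_2\le\varepsilon$. By (8), $|b|\le C$ and $\|F'\|_p\le C$, with $C$ independent of $\varepsilon$. By (8) again,
$$\|\mathcal R_{LK}F-b\Lambda\|_p=\|\mathcal R_LF'\|_p\le CL^{-\alpha/2}+C\varepsilon\le\tfrac12$$
for small $\varepsilon$ and large $L$. Put $K_0=LK$.

For general $F$, set $F^{(0)}=F$. By homogeneity we can choose numbers $b_j$ so that the blocks $F^{(j+1)}=\mathcal R_{K_0}F^{(j)}-b_j\Lambda$ satisfy
$$\|F^{(j)}\|_p\le2^{-j}\|F\|_p,\qquad |b_j|\le C2^{-j}\|F\|_p.$$
Since $\mathcal R_{K_0^j}F=F^{(j)}+(b_0+\dots+b_{j-1})\Lambda$, we may take $a=\sum_jb_j$ and $\gamma=\log2/\log K_0$. ∎

## 6. Proof of Theorem 1

Let $\Delta=1/(dN^2)$ and $X_t=S_{t/\Delta}/N$. Let $\tau_N$ be the first step time at which $|X|\ge1$. Let $\mu_N$ put mass $\Delta^\alpha$ on each step time in $\mathrm{Cut}_X([0,\tau_N])$, and let $\mu=\Lambda^{[0,\tau]}$. We compare these two measures on the time axis.

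**The coupling.** Couple an $m$-step walk with a Brownian path by (C), and rescale to unit duration. Put mass $m^{-\alpha}$ at $k/m$ for each integer cut time $k$ of the walk. This defines a block $F=F(m)$ with $\|F\|_p\le C$, by (1). Let $a_m$ be its coefficient from Proposition 9, so that $|a_m|\le C$.

We use the horizon $T_0=\log^2N$ and three time scales $\delta\ll h\ll\theta$:

* $\delta=N^{-\beta}$, where $\beta=\min(u_0/4,\,1/10)$;
* $h=m\Delta$, where $m$ is *any* integer with $\delta^{\alpha/4}\le m\Delta\le2\delta^{\alpha/4}$;
* $\theta=Kh$, where $K$ is the largest power of $K_0$ with $Kh\le h^{\gamma/4}$.

Build $X$ and $W$ by concatenating independent copies of the coupled pair on intervals $I$ of length $h$. This also defines the measures $F_I$ and $F^J$ of Section 5. Thus $F_I$ counts cut times of the *walk* on $I$, while $F^J$ glues these measures using *Brownian* windows.

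Call an event *likely* if it fails with probability $O(N^{-u})$ for some $u>0$. Call a random variable *small* if, for some $u>0$, it is likely to be at most $N^{-u}$ in absolute value. All estimates are uniform in the choice of $m$.

There are at most $T_0N^{1/40}+1$ blocks before time $T_0$, each with coupling error $O(N^{-1/3})$. So it is likely that $|X-W|\le N^{-1/4}$ on $[0,T_0]$. By (4), (1) and a union bound, for each $\varepsilon>0$ it is also likely that
$$\Lambda^J(J)\le N^\varepsilon|J|^{\alpha/2},\qquad \Delta^\alpha\big(2+\#\mathrm{Cut}_X(J)\big)\le N^\varepsilon|J|^{\alpha/2}\tag{9}$$
for all $J\subset[0,T_0]$. In the second bound, the endpoints of $J$ are step times.

### Step 1: contraction

Split $[0,T_0]$ into intervals $J$ of length $\theta$. By (3) and (7), for every multiple $T\le T_0$ of $\theta$,
$$|F^{[0,T]}-a_m\Lambda^{[0,T]}|_*\le\sum_J|F^J-a_m\Lambda^J|_* .\tag{10}$$
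By Proposition 9, the right side has mean at most $CT_0\theta^{-1}K^{-\gamma}\le CT_0h^{\gamma/2}$. So it is small.

### Step 2: moving the final time

Let $\tau_\pm$ be the exit times of $W$ from the balls of radii $1\pm\theta^{1/3}$. Let $T_-$ be the first multiple of $\theta$ after $\tau_-$, and let $T_+$ be the last one before $\tau_+$. By the gambler's ruin estimate and the modulus of continuity of $W$, it is likely that
$$\tau_+\le T_0/2,\qquad\tau_+-\tau_-\le\theta^{1/3},\qquad \tau,\tau_N\in[T_-+4\delta,\;T_+-4\delta].$$

The restriction of $\Lambda^{[0,T]}$ to $[0,\tau_-]$ decreases as $T$ goes from $\tau_-$ to $\tau_+$. Let $M_\pm$ be the total mass of $\Lambda^{[0,\tau_\pm]}$. The mass lost is at most
$$M_--M_++\Lambda^{[\tau_-,\tau_+]}([\tau_-,\tau_+]).$$
By scaling, $\mathbb EM_-\le\mathbb EM_+$. The last term is small by (9) and bounded in $L^2$ by (4). So the loss, which is nonnegative, has mean $O(N^{-u})$. Hence
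$$\text{on }[0,\tau_-],\text{ the total variation of }\Lambda^{[0,T_\pm]}-\mu\text{ is small.}\tag{11}$$

### Step 3: comparing walk windows with Brownian windows

Divide each block interval into closed *cells*, with lengths in $[\delta,2\delta]$ and step times as endpoints. Let $(Y,\tilde Y)$ be either $(X,W)$ or $(W,X)$. We claim it is likely that, for all cells $Q$ before $Q'$ in $[0,T_0]$,
$$Y(Q)\cap Y(Q')\ne\emptyset\quad\Longrightarrow\quad \tilde Y(Q)\cap\tilde Y[Q'_-,Q'_++2\delta]\neq\emptyset .\tag{12}$$

Indeed, the left side implies that $\tilde Y$ comes within $3N^{-1/4}$ of $\tilde Y(Q)$ during $Q'$. Apply the strong Markov property at the first such time (the first such step time for the walk). Use Lemma 3 with $n=|Q|/\Delta\ge N^{19/10}$, noting that $n^{2/5}\gg N^{3/4}$. Each pair of cells contributes a failure probability $O(N^{-u_0})$, and there are at most $T_0^2N^{2\beta}$ pairs. This proves the claim.

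Let $I\subset[h,T]$ be a block interval, and let $T+4\delta\le T'\le T_0$. Then (12) implies that
$$w_{\tilde Y}(I,[0,T'])\setminus w_Y(I,[0,T])\ \text{ is covered by two cells.}\tag{13}$$
To see this, let $\ell,\ell'$ be the endpoints from Section 2 for $w_Y(I,[0,T])$.

* There are cells $Q\subset[0,I_-]$ and $Q'\subset[I_-,\infty)$ with $\ell\in Q'$ and $Y_\ell\in Y(Q)$. By (12), the window of $\tilde Y$ lies to the right of $Q'_-$.
* There are cells $Q\subset[0,I_+]$ and $Q'\subset[I_+,T+2\delta]$ with $\ell'\in Q$ and $Y_{\ell'}\in Y(Q')$. By (12), the window of $\tilde Y$ lies to the left of $Q_+$.

This proves (13).

Now let $I\subset[h,T_-]$ be a block interval. By (W1), $\mu_N$ agrees on its interior with $F_I$ restricted to $w_X(I,[0,\tau_N])$. By (13), up to two cells, this window contains $w_W(I,[0,T_+])$ and is contained in $w_W(I,[0,T_-])$.

By (9), each cell has $F_I$-mass at most $\delta^{\alpha/3}$. There are at most $T_0\delta^{-\alpha/4}$ such blocks, and each block endpoint has $\mu_N$-mass at most $\Delta^\alpha$. So there is a small $\mathcal E$ such that, for all intervals $A\subset[h,\tau_-]$,
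$$F^{[0,T_+]}(A)-\mathcal E\le\mu_N(A)\le F^{[0,T_-]}(A)+\mathcal E.$$
By (9), both $\mu_N$ and $\mu$ give small mass to the complement of $[h,\tau_-]$. Together with (10) and (11), this shows that $|\mu_N-a_m\mu|_*$ is small.

For all $q$ and $\varepsilon>0$, the mass of $\mu_N$ has $L^q$ norm $O(N^\varepsilon)$. On $\{\tau_N\le T_0\}$ this follows from (1) with a large exponent, summed over the possible values of $\tau_N$. The complementary event has probability at most $Ce^{-cT_0}$, and the mass is always $O(N^d)$. Hölder's inequality now gives, for each $q$, some $u>0$ with
$$\big\|\,|\mu_N-a_m\mu|_*\big\|_q=O(N^{-u}).\tag{14}$$

### Step 4: the constant

We first check that the expected mass of $\mu_N$ is bounded below. Let $q_n$ be the probability that $n$ is a cut time of $S[0,2n]$, with $q_0=1$. This sequence decreases, and $q_n\le Cn^{-\zeta}$.

Decompose the walk event in (A) at the last visit of $S^1[0,n]$ to $0$. Before that visit, $S^1$ avoids the neighbour $S^2_1$ of $0$. Hence
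$$cn^{-\zeta}\le\sum_{j\le n}g_j\,q_{n-j},\qquad g_j=\mathbb P(S_j=0,\ e_1\notin S[0,j]).$$
Here $\sum_jg_j\le2d$ and $g_j\le C/j$. So for $\varepsilon<1/2$ and large $n$, the sum is at most $2d\,q_{\lfloor\varepsilon n\rfloor}+C\varepsilon^\alpha n^{-\zeta}$. Taking $\varepsilon$ small gives $q_n\ge cn^{-\zeta}$.

Let $Z$ be $\Delta^\alpha$ times the number of step times in $(0,1/M]\cap\mathrm{Cut}_X([0,M])$. For large $N$ we have $\mathbb EZ\ge cM^{-1-\zeta}$, and $\|Z\|_2\le C$ by (1). Moreover $\mu_N(\mathbb R)\ge Z$ unless $\tau_N\notin(1/M,M]$, which has probability at most $Ce^{-cM}$. Fixing $M$ large and using Cauchy–Schwarz gives $\liminf_N\mathbb E\mu_N(\mathbb R)>0$.

By (14),
$$\mathbb E\mu_N(\mathbb R)=a_m\,\mathbb E\mu(\mathbb R)+O(N^{-u}).$$
In particular $\mathbb E\mu(\mathbb R)>0$. The left side does not depend on $m$. Given a large integer $m_0$, choose $N$ with $\delta^{\alpha/4}=m_0\Delta$. Every $m\in[m_0,2m_0]$ is then admissible, so $|a_m-a_{m_0}|\le Cm_0^{-u}$.

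Summing over dyadic ranges gives $a_m=a+O(m^{-u})$ for some $a$, and the lower bound shows that $a>0$. Thus (14) holds with $a$ in place of $a_m$. Set $c_1=d^{-\alpha}/a$, so that
$$\nu_N=X_*(\mu_N/a),\qquad\nu=W_*\mu .$$

### Step 5: from time to space

Let $d_N$ be the supremum of $|\nu_N(g)-\nu(g)|$ over $1$-Lipschitz functions with $|g|\le1$. Let $s$ be a small negative power of $N$, and replace $g(W_t)$ by a function that is constant on time intervals of length $s$. This shows it is likely that
$$d_N\le CT_0s^{-1}|\mu_N/a-\mu|_*+C(s^{1/3}+N^{-1/4})\big(\mu_N(\mathbb R)+\mu(\mathbb R)\big).$$
So $d_N$ is small. As in (14), each of its $L^q$ norms decays polynomially. This gives convergence in probability for the weak topology. Part 1 follows by uniform approximation with Lipschitz functions.

For a box $V$, bound $\mathbf 1_V$ above and below by $\varepsilon^{-1}$-Lipschitz functions. This gives
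$$|\nu_N(V)-\nu(V)|\le\varepsilon^{-1}d_N+\nu\{x:\operatorname{dist}(x,\partial V)\le\varepsilon\}.$$
Take $\varepsilon$ to be a sufficiently small negative power of $N$, so that the first term is small. The set in the second term lies in $2d$ slabs $\Sigma$ of width $2\varepsilon$.

Put $s=\varepsilon^{1/3}$ and $I=[js,(j+1)s]$ with $j\ge1$. The point $W_{js}$ is independent of the increments on $I$, which determine $\Lambda^I$. Hence
$$\mathbb E\,\Lambda^I\{t:W_t\in\Sigma\}\le C\varepsilon/\sqrt s .$$
The sum over $I\subset[0,T_0]$ is at most $CT_0\sqrt\varepsilon$. The first interval and the last incomplete interval of $[0,\tau]$ carry small mass, by (9). So $\nu(\Sigma)$ is small, uniformly in $\Sigma$.

Therefore $|\nu_N(V)-\nu(V)|$ is small, uniformly in $V$, and Hölder's inequality gives part 2.

The slab estimate also gives $\nu(\partial V)=0$ a.s. So for a closed box $V$ in the open unit ball that avoids $0$, the number $\nu(V)$ is the Minkowski content of the set of cut points in $V$. This is how $\nu$ is specified in [GLPS]. ∎
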